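\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Osh}{{\mathscr{O}}}
\newcommand{\Psh}{{\mathscr{P}}}
\newcommand{\Der}{\textup{Der}}

\title[A Short Proof of the Chern Class Formula for Free Divisors]{A Short Proof of the Chern Class Formula for Locally Quasi-Homogeneous Free Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a locally quasi-homogeneous free divisor in a nonsingular complex variety, the total Chern class of the logarithmic vector fields equals the Chern-Schwartz-MacPherson class of the complement. Liao proved this first after push-forward to projective space, and later in the Chow group. We give a short proof of the Chow group statement. Two dimension counts, one on the variety and one on a log resolution, show that both classes are read off from the same subvariety of a projective bundle. The argument needs no logarithmic comparison theorem, no characteristic cycles and no results on Jacobian ideals.
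\end{abstract}

\maketitle

\section{introduction}
Throughout, $X$ is a nonsingular irreducible complex variety of dimension $n$, and $U$ is the complement of a reduced effective divisor $D\subset X$. The following problem goes back to a conjecture of Aluffi \cite{hyparr}.

\begin{question}
For which divisors $D$ does the identity
\begin{equation}\label{formula}
c_{SM}(1_U)=c(\Der_X(-\log D))\cap [X]
\end{equation}
hold in $A_*(X)$?
\end{question}

Here $c_{SM}$ is the Chern-Schwartz-MacPherson class and $\Der_X(-\log D)$ is the sheaf of vector fields tangent to $D$. Our aim is a simple proof of the following known answer.

\begin{theorem}\label{main}
If $D$ is free and locally quasi-homogeneous, then \eqref{formula} holds in $A_*(X)$.
\end{theorem}

The main theorem of \cite{liao12} is an immediate consequence.

\begin{corol}\label{numerical}
If in addition $X\subseteq \Pbb^N$ is projective, then for every $i\geq 0$
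\begin{equation*}
\int_X c_1(\Osh(1))^i \cap c_{SM}(1_U) = \int_X c_1(\Osh(1))^i \cap \Big(c(\Der_X(-\log D))\cap [X]\Big).
\end{equation*}
\end{corol}

We know of three earlier proofs of the corollary. The first \cite{liao12} combines the logarithmic comparison theorem \cite{CNM} with Riemann-Roch, a Bertini theorem and an induction on hyperplane sections. The second \cite{liao18} gives Theorem~\ref{main} itself. It uses the theorem that the Jacobian ideal of $D$ is of linear type \cite{CN}, together with Aluffi's description of the characteristic cycle of a hypersurface \cite{shadows}. The third, by Liao and Zhang \cite{LZ}, rests on Ginzburg's formula for the characteristic cycle of $1_U$ \cite{Gin}. The last two also need the description of MacPherson's transformation in terms of Lagrangian cycles.

The proof below uses none of these results. About $c_{SM}$ it uses only the defining properties, and about quasi-homogeneity only the Euler vector field. The other inputs are resolution of singularities, generic smoothness and standard facts on Chern classes of vector bundles.

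Several ingredients come from earlier work. Our auxiliary bundle is a twist of the bundle of principal parts of $\Osh(D)$, used for this kind of problem in \cite{Alu99a, shadows}. The subvariety $\Gamma$ is a projectivized case of the global sharp construction of \cite{LZ}, and Proposition~\ref{quasi} is a form of the log transversality proved there. Reading all Chern classes from the top Chern class of a twisted logarithmic cotangent bundle is the device of \cite{liao18}; related constructions appear in \cite{Huh, MRWW}. Aluffi \cite{freearr} proved \eqref{formula} for free hypersurface arrangements by comparing with a resolution, one blow-up at a time. What we add is the observation that one section of a vector bundle makes this comparison with an arbitrary log resolution all at once. The excess zeros on the resolution lie over conormal directions, so they disappear under push-forward.

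The proof has four steps:
\begin{enumerate}
\item We construct a subvariety $\Gamma$ of a projective bundle over $X$, and give a dimension condition under which $[\Gamma]$ encodes the Chern classes of a logarithmic cotangent bundle.
\item We check the condition on $X$, using the Euler vector field.
\item We check it on a log resolution, using generic smoothness.
\item We compare the two resulting expressions for $[\Gamma]$.
\end{enumerate}

\section{The first step of the proof}
We begin with the definitions. The letter $f$ always denotes a local equation of $D$. A vector field $\theta$ is \emph{logarithmic} if $\theta f\in (f)$, and $D$ is \emph{free} if the sheaf $\Der_X(-\log D)$ of such fields is locally free \cite{Saito}. The dual sheaf $\Omega^1_X(\log D)$ consists of the rational $1$-forms that pair regularly with all logarithmic fields. It contains $\Omega^1_X$ and $df/f$.

The sheaf $\Der_X(-\log D)$ is the kernel of a map $\Der_X\to\Osh_D(D)$, and analytification is exact. So the holomorphic logarithmic fields are exactly the holomorphic sections of this sheaf, and we may use analytic coordinates in pointwise computations.

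\begin{defin}
The divisor $D$ is \emph{locally quasi-homogeneous} if every $x\in D$ is the center of analytic coordinates in which $D$ has a weighted homogeneous equation, all weights being positive.
\end{defin}

Let $\Psh\subset \Omega^1_X(D)\oplus\Osh_X$ be the sheaf of pairs $(\omega,t)$ such that
\begin{equation*}
\alpha:=\omega-t\,\frac{df}{f}\quad\text{is a regular $1$-form.}
\end{equation*}
This condition does not depend on $f$, since $du/u$ is regular for a unit $u$. Where $f$ is defined, $(\omega,t)\mapsto(\alpha,t)$ identifies $\Psh$ with $\Omega^1_X\oplus\Osh_X$. Thus $\Psh$ is a vector bundle of rank $n+1$, and the subbundle $\{t=0\}$ is $\Omega^1_X$. Let
\begin{equation*}
p: M=\Pbb(\Psh)\to X
\end{equation*}
be the bundle of lines in $\Psh$, and put $\xi=c_1(\Osh_M(1))$. Over $U$ the pairs $(\omega,t)$ are unconstrained, so the equation $\omega=0$ defines a section of $M|_U\to U$. Let $\Gamma\subset M$ be the closure of this section. It is a subvariety of dimension $n$.

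We consider a morphism $g:Y\to X$ of one of the following two kinds, and write $D_Y=g^{-1}(D)_{\textup{red}}$.
\begin{itemize}
\item[(A)] $D$ is free and $g$ is the identity of $X$.
\item[(B)] $g$ is a \emph{log resolution}: $Y$ is nonsingular and irreducible, $g$ is proper and is an isomorphism over $U$, and $D_Y$ has simple normal crossings. Such a $g$ exists by \cite{Hir}.
\end{itemize}
In both cases $\Omega^1_Y(\log D_Y)$ is a vector bundle of rank $n$. It contains $d(f\circ g)/(f\circ g)$, because in case (B) the function $f\circ g$ is locally a unit times a monomial in the equations of the components of $D_Y$. Hence $(\omega,t)\mapsto g^*\omega$ defines a bundle map $g^*\Psh\to\Omega^1_Y(\log D_Y)$.

Let $M_Y=Y\times_XM=\Pbb(g^*\Psh)$, with projections $q:M_Y\to Y$ and $\hat g:M_Y\to M$. Restricting the bundle map to the tautological line gives a section $\sigma$ of
\begin{equation*}
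F=q^*\Omega^1_Y(\log D_Y)\otimes\Osh(1).
\end{equation*}
Let $Z\subset M_Y$ be its zero scheme. Given $f$, write a point of $M_Y$ as $(y,[\alpha:t])$ with $\alpha\in T^*_{g(y)}X$ and $t\in\Cbb$. This point lies in $Z$ if and only if
\begin{equation}\label{zero}
\alpha\big(dg(\theta(y))\big)+t\cdot\frac{\theta(f\circ g)}{f\circ g}(y)=0
\end{equation}
for all holomorphic fields $\theta$ near $y$ that are logarithmic along $D_Y$.

\begin{prop}\label{expand}
Suppose that
\begin{equation}\label{small}
\dim \hat g(W)\leq n-1\quad\text{for every subvariety $W\subset Z$ lying over $D$.}
\end{equation}
Then in $A_n(M)$ we have
\begin{equation}\label{gamma}
[\Gamma]=\sum_{k=0}^n\xi^k\cap p^*g_*\Big(c_{n-k}(\Omega^1_Y(\log D_Y))\cap[Y]\Big).
\end{equation}
\end{prop}

\begin{proof}
We use the localized top Chern class \cite[Proposition 14.1]{Fulton}. A section of a rank $e$ bundle on an $m$-dimensional variety determines a class in $A_{m-e}$ of its zero scheme. This class pushes forward to the top Chern class and commutes with restriction to open sets. For a regular section it is the fundamental class of the zero scheme.

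Here $\dim M_Y=2n$, so $c_n(F)\cap[M_Y]$ is represented by an $n$-cycle on $Z$. Over $U$, the section $\sigma$ is regular and $Z$ is the reduced section $\{\omega=0\}$. The cycle therefore has the form
\begin{equation*}
[\Gamma_Y]+\sum_W m_W[W],
\end{equation*}
where $\Gamma_Y$ is the closure of that section in $M_Y$ and the $W$ are $n$-dimensional subvarieties of $Z$ lying over $D$. The map $\Gamma_Y\to\Gamma$ is birational, and $\hat g_*[W]=0$ by \eqref{small}. Hence
\begin{equation*}
[\Gamma]=\hat g_*\big(c_n(F)\cap[M_Y]\big).
\end{equation*}
Now substitute $c_n(F)=\sum_k(\hat g^*\xi)^k\,q^*c_{n-k}(\Omega^1_Y(\log D_Y))$. The projection formula and the identity $\hat g_*q^*=p^*g_*$ \cite[Proposition 1.7]{Fulton} give \eqref{gamma}.
\end{proof}

\section{The second step of the proof}
This section treats case (A). It is the only place where quasi-homogeneity is used.

\begin{prop}\label{quasi}
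If $D$ is free and locally quasi-homogeneous, then \eqref{small} holds for the identity of $X$.
\end{prop}

\begin{proof}
For $x\in X$, let $L_x\subset T_xX$ be the space of values at $x$ of logarithmic fields. The sets $D_i=\{x\in D \mid \dim L_x=i\}$, $0\leq i\leq n$, are rank loci of the bundle map $\Der_X(-\log D)\to TX$. So they are locally closed, and they partition $D$. It suffices to show that the fibers of $Z$ over $D_i$ have dimension $n-i-1$ and that $\dim D_i\leq i$.

Fix $x\in D_i$. Choose coordinates $x_1,\dots,x_n$ centered at $x$ in which $D$ has an equation $h$ that is weighted homogeneous of degree $d>0$, with weights $w_j>0$. The Euler field
\begin{equation*}
\varepsilon=\sum_j w_jx_j\,\partial/\partial x_j
\end{equation*}
satisfies $\varepsilon h=d\cdot h$, so it is logarithmic. It vanishes at $x$ and nowhere else nearby. Writing $f=uh$ with $u$ a unit, we get $(\varepsilon f/f)(x)=d+(\varepsilon u/u)(x)=d$.

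\emph{The fiber over $x$.} For $\theta=\varepsilon$, equation \eqref{zero} reads $td=0$. So $t=0$, and the remaining equations say that $\alpha$ vanishes on $L_x$. The fiber of $Z$ over $x$ is thus a projective space of dimension $n-i-1$.

\emph{The dimension of $D_i$ at $x$.} Renumber the coordinates so that $dx_1,\dots,dx_i$ are linearly independent on $L_x$. They remain independent on $L_z$ for $z$ near $x$. If moreover $z\in D_i$, they form a basis of the dual of $L_z$. Suppose that such a point satisfies $x_1(z)=\dots=x_i(z)=0$. Then $dx_1,\dots,dx_i$ all vanish on $\varepsilon(z)\in L_z$, so $\varepsilon(z)=0$ and $z=x$. Thus $i$ holomorphic functions cut out the single point $x$ in a neighborhood of $x$ in $D_i$, and $\dim_xD_i\leq i$.
\end{proof}

\begin{remark}
Only two properties of $D$ besides freeness matter here. At each $x\in D$ there is a logarithmic field $\varepsilon$ with $\varepsilon(x)=0$ and $(\varepsilon f/f)(x)\neq0$, and $\dim D_i\leq i$ for all $i$. These are strong Euler homogeneity and holonomicity in the sense of \cite{Saito}. So the proof of Theorem~\ref{main} applies to every free divisor with these two properties, which is the class for which \eqref{formula} is obtained in \cite{LZ}.
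\end{remark}

\section{The third step of the proof}
This section treats case (B), where $D$ may be any reduced divisor. Now $Z$ may have large components over $D$, but their images in $M$ are small. The argument is the usual one showing that conormal directions push forward to conormal directions (cf.~\cite{Ken}).

\begin{prop}\label{resolution}
Condition \eqref{small} holds for every log resolution $g:Y\to X$.
\end{prop}

\begin{proof}
Let $W\subset Z$ be a subvariety lying over $D$, and put $R=q(W)\subset D_Y$ and $S=g(R)\subset D$. Choose a dense open subset $R^\circ$ of the nonsingular locus of $R$ with the following properties.
\begin{itemize}
\item $R^\circ$ misses every component of $D_Y$ that does not contain $R$.
\item $g$ maps $R^\circ$ into the nonsingular locus $S^\circ$ of $S$.
\item $dg:T_yR\to T_{g(y)}S$ is surjective for all $y\in R^\circ$.
\end{itemize}
The last can be arranged by generic smoothness: a dominant morphism of complex varieties is smooth on a dense open subset of its source \cite[Lemma III.10.5]{Har}.

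Let $(y,[\alpha:t])\in W$ with $y\in R^\circ$. Take coordinates $y_1,\dots,y_n$ centered at $y$ in which
\begin{equation*}
f\circ g=u\,y_1^{a_1}\cdots y_m^{a_m},\qquad \text{$u$ a unit},\quad m\geq1,\quad a_j\geq 1.
\end{equation*}
By the first property, $R\subset\{y_1=\dots=y_m=0\}$ near $y$. For $\theta=y_1\,\partial/\partial y_1$, equation \eqref{zero} reads $ta_1=0$, so $t=0$. For $\theta=\partial/\partial y_j$ with $j>m$, it then says that $\alpha\circ dg$ vanishes on $\partial/\partial y_j$. The span of these vectors contains $T_yR$. Hence $\alpha$ vanishes on $dg(T_yR)=T_{g(y)}S$.

So $\hat g$ maps the dense open subset $W\cap q^{-1}(R^\circ)$ of $W$ into the projectivized conormal bundle of $S^\circ$, viewed inside $\Pbb(\Omega^1_X)=\{t=0\}\subset M$. That bundle has dimension $\dim S+(n-\dim S-1)=n-1$.
\end{proof}

Recall that $c_{SM}$ is an additive map from constructible functions to Chow groups. It commutes with proper push-forward and sends $1_V$ to $c(TV)\cap[V]$ when $V$ is nonsingular (\cite{Mac}, \cite[Example 19.1.7]{Fulton}, \cite{Ken}). The next formula is well known \cite{Alu99b}; we include its derivation from these properties.

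\begin{lemma}\label{snc}
For a log resolution $g:Y\to X$,
\begin{equation*}
c_{SM}(1_U)=g_*\big(c(\Der_Y(-\log D_Y))\cap[Y]\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_s$ be the components of $D_Y$, and $b_j=c_1(\Osh(B_j))$. The residue sequence
\begin{equation*}
0\to\Omega^1_Y\to\Omega^1_Y(\log D_Y)\to\bigoplus_j\Osh_{B_j}\to0
\end{equation*}
gives $c(\Omega^1_Y(\log D_Y))=c(\Omega^1_Y)\prod_j(1-b_j)^{-1}$. Dualizing,
\begin{equation*}
c(\Der_Y(-\log D_Y))=c(TY)\prod_j\frac{1}{1+b_j}=\sum_{I\subset\{1,\dots,s\}}(-1)^{|I|}\,c(TY)\prod_{j\in I}\frac{b_j}{1+b_j}.
\end{equation*}
The intersection $B_I=\bigcap_{j\in I}B_j$ is nonsingular, with normal bundle $\bigoplus_{j\in I}\Osh(B_j)|_{B_I}$. So the term indexed by $I$, capped with $[Y]$, equals $(-1)^{|I|}c_{SM}(1_{B_I})$. By inclusion-exclusion these terms add up to $c_{SM}(1_{g^{-1}(U)})$. Finally $g_*1_{g^{-1}(U)}=1_U$, since $g$ is an isomorphism over $U$.
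\end{proof}

\section{Coda: The fourth step of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a log resolution $g:Y\to X$. By Propositions~\ref{quasi} and~\ref{resolution}, formula \eqref{gamma} holds both for the identity of $X$ and for $g$. Its left side $[\Gamma]$ is the same in the two cases.

Since $\Psh$ has rank $n+1$, each class in $A_n(M)$ has a unique expression $\sum_{k=0}^n\xi^k\cap p^*\beta_k$ with $\beta_k\in A_k(X)$ \cite[Theorem 3.3(b)]{Fulton}. Comparing coefficients gives
\begin{equation*}
c_j(\Omega^1_X(\log D))\cap[X]=g_*\big(c_j(\Omega^1_Y(\log D_Y))\cap[Y]\big),\qquad 0\leq j\leq n.
\end{equation*}
Multiply by $(-1)^j$, sum over $j$ and apply Lemma~\ref{snc}:
\begin{equation*}
c(\Der_X(-\log D))\cap[X]=g_*\big(c(\Der_Y(-\log D_Y))\cap[Y]\big)=c_{SM}(1_U).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{numerical}]
Cap both sides of \eqref{formula} with $c_1(\Osh(1))^i$ and take degrees.
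\end{proof}

\end{document}
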